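\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal trace coordinates]{Optimal trace coordinates for pairs in $\SU(3,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

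\begin{abstract}
We give 19 traces, and 30 real functions formed from them, that generate the ring of invariants of pairs in $\SU(3,1)$. Both numbers are the least possible; the previous system had 22 traces and 39 real functions. We also give 8 traces that determine a generic pair up to conjugation, and show that 7 never do. More generally, for all $n=p+q\geq3$ and $r\geq2$, the least number of traces generating the field of invariants of $r$-tuples in $\SU(p,q)$ is $\lfloor (n^2-1)(r-1)/2\rfloor+1$.
\end{abstract}

\maketitle

\section{Introduction}

By the classical theorem of Vogt and Fricke, the traces of $A$, $B$ and $AB$ classify irreducible pairs $(A,B)$ in $\SL(2,\C)$; see \cite{gold}. For $\SL(3,\C)$, Lawton \cite{law} described the ring of invariants of pairs by nine traces. In a unitary group the traces of an element and of its inverse are complex conjugate, and Will \cite{will} classified Zariski dense pairs in $\SU(2,1)$ by five traces. Results of this kind supply the coordinates on a pair of pants in Fenchel--Nielsen theory.

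For pairs of $4\times4$ matrices, minimal generators of the invariants were found by Drensky and Sadikova \cite{ds} and by Djokovi\'c \cite{do}. Gongopadhyay and Lawton \cite{gl} deduced that the invariants of pairs in $\SL(4,\C)$ require exactly 30 generators. For $\SU(3,1)$ they reduced these to 22 traces, which yield 39 real coordinates, and they suggested that none of the 39 can be omitted. They also identified 30 as the least possible number of real generators, but did not exhibit a system of that size.

The relations among the invariants of two $4\times4$ matrices have since been determined by Eshmatov, Garc\'ia-Mart\'inez and Turdibaev \cite{egt}. Loxodromic and semisimple pairs have been classified using cross-ratios and other invariants of eigenvectors \cite{gp1,gp2,gk}; in particular, \cite{gp1} uses 15 real parameters for generic loxodromic pairs in $\SU(3,1)$. We know of no improvement on the trace coordinates of \cite{gl}.

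We show that 19 of the 22 traces suffice, and we extract from them 30 explicit real generators (Theorem \ref{main}). Both numbers are optimal, even if one only asks that all traces be smooth functions of the chosen ones near the trivial pair (Theorem \ref{optimal}). The main difficulty in reaching 30 is that two of the complex generators do not come with their conjugates. We show that each can be replaced by the sum of its real and imaginary parts.

For generic pairs far fewer traces are needed. Theorem \ref{eight} gives 8 words, of length at most 6, whose traces determine a generic pair in $\SU(3,1)$. This too is optimal. Theorem \ref{general} extends the count to all $\SU(p,q)$ with $p+q\geq3$ and all nonabelian free groups of finite rank: if the character variety has dimension $d$, then the least number of traces whose real and imaginary parts generate its function field is $\lfloor d/2\rfloor+1$.

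One related number remains undetermined. If the traces need only separate the characters of all pairs in $\SU(3,1)$, with no smoothness requirement, we prove only that the minimum lies between 9 and 19 (Proposition \ref{nine}).

\section{Preliminaries}

\subsection{Character varieties and real forms}

Let $G=\SL(n,\C)$, and let $F_r$ be free on $x_1,\dots,x_r$, with $r\geq2$. When $r=2$ we call the generators $x,y$. The character variety $\fX=\mathrm{Hom}(F_r,G)/\!\!/G$ is irreducible of dimension $d=(n^2-1)(r-1)$. Its coordinate ring $R$ is generated by the functions $\tr(w)$, $w\in F_r$ \cite{P}. We write $K$ for its function field. Points of $\fX$, called characters, correspond to conjugacy classes of completely reducible (polystable) representations. Over the irreducible characters, $G^r\to\fX$ is a principal $\mathrm{PGL}(n,\C)$-bundle with smooth base.

Passing to the inverse transpose of a representation defines an involution $\iota$ of $R$, with $\iota\tr(w)=\tr(w^{-1})$. Put
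$$\re\tr(w)=\frac{\tr(w)+\tr(w^{-1})}{2},\qquad \im\tr(w)=\frac{\tr(w)-\tr(w^{-1})}{2i}.$$
On $\SU(p,q)^r$, $p+q=n$, these elements of $R$ are the real and imaginary parts of $\tr(w)$. Let $R_\R$ be the real algebra they generate. As $\SU(p,q)$ is Zariski dense in $G$, this is the ring of real polynomial invariants of $\SU(p,q)^r$, and $R=R_\R\otimes\C$. Thus elements of $R_\R$ generate it over $\R$ exactly when they generate $R$ over $\C$.

We say that some functions \emph{determine} a tuple if their values determine its character. For polystable tuples this means conjugacy in $G$. Irreducible pairs in $\SU(3,1)$ with equal characters are even conjugate in $\SU(3,1)$. Indeed, by Schur's lemma a conjugating matrix multiplies the Hermitian form by a real scalar. The signature forces this scalar to be positive, so the matrix can be rescaled into $\SU(3,1)$. For reducible pairs, traces cannot detect conjugacy in $\SU(3,1)$: consider $\mathrm{diag}(i,1,1,-i)$ and its inverse, for the form $\mathrm{diag}(1,1,1,-1)$.

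\subsection{Pairs of \texorpdfstring{$4\times4$}{4x4} matrices}

Until Section \ref{tuples} we take $n=4$ and $r=2$. Let $\cC$ be the ring of polynomial conjugation invariants of two arbitrary $4\times4$ matrices $x,y$. It is bigraded by the degrees in $x$ and $y$, and we order bidegrees componentwise. We have $R=\cC/(\det x-1,\det y-1)$.

\begin{theorem}[{\cite[Theorem 4.2]{do}}]\label{dj}
A minimal generating set of $\cC$ consists of the following $32$ traces: those of the $19$ words
$$x^ay^b\ \ (a,b\geq0,\ 1\leq a+b\leq4),\quad x^3y^2,\quad x^2y^3,\quad (xy)^2,\quad (x^2y)^2,\quad (xy^2)^2,$$
those of the $11$ words in Table \ref{djtable}, and
$$U=\tr(x^3yx^2yxy),\qquad V=\tr(y^3xy^2xyx).$$
\end{theorem}

\begin{table}[!ht]
\begin{tabular}{|c|c|}
\hline
Bidegree & Word\\ \hline
$(3,3)$ & $x^2y^2xy,\quad y^2x^2yx$\\ \hline
$(4,3),\ (3,4)$ & $x^3y^2xy,\quad y^3x^2yx$\\ \hline
$(4,4)$ & $x^3y^3xy,\quad y^3x^3yx$\\ \hline
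$(5,3),\ (3,5)$ & $x^3y^2x^2y,\quad y^3x^2y^2x$\\ \hline
$(5,4),\ (4,5)$ & $x^2y^2xyx^2y,\quad y^2x^2yxy^2x$\\ \hline
$(5,5)$ & $x^3y^3x^2y^2$\\ \hline
\end{tabular}
\medskip
\caption{}\label{djtable}
\end{table}

Let $\cD\subset\cC$ be generated by the 30 traces other than $U,V$, and let $\cB$ be its image in $R$. The bidegrees of $U$ and $V$ are $(6,3)$ and $(3,6)$. So $\cD$ is also the algebra generated by all invariants of bidegree at most $(5,5)$, and it contains every invariant of degree at most 2 in one of the matrices. By minimality, $U,V\notin\cD$.

For words $v,w$, put $\sigma(v)=\frac12(\tr(v)^2-\tr(v^2))$. Then $\sigma(v)=\sigma(v^{-1})$ in $R$. This and the Cayley--Hamilton theorem give
\begin{align}
\tr(v^2)-\tr(v^{-2})&=\tr(v)^2-\tr(v^{-1})^2,\label{sq}\\
\tr(v^2w)+\tr(v^{-2}w)&=\tr(v)\tr(vw)+\tr(v^{-1})\tr(v^{-1}w)-\sigma(v)\tr(w).\label{ch}
\end{align}
In particular, if a subalgebra contains $\tr(v^{\pm1})$, $\tr(v^2)$, and $\tr(v^kw)$ for four consecutive integers $k$, then it contains $\tr(v^kw)$ for all $k$.

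\section{\texorpdfstring{$\SL(4,\C)$}{SL(4,C)} invariants and the inversion of words}

In this section we find real generators for $\cB$, and then compute the action of $\iota$ on the two remaining generators of $R$.

\begin{table}[!ht]
\begin{tabular}{|c|c|c|}
\hline
Word Length & $\mathcal W_1$ & $\mathcal W_2$\\ \hline
$1$ & $x,\quad y$ & \\ \hline
$2$ & $xy,\quad x^{-1}y$ & $x^2,\quad y^2$\\ \hline
$3$ & $x^2y,\quad xy^2$ & \\ \hline
$4$ & $x^{-1}y^{-1}xy$ & $x^2y^2,\quad (xy)^2$\\ \hline
$5$ & $x^{-1}y^2xy,\quad y^{-1}x^2yx$ & \\ \hline
$6$ & $y^2x^2yx,\quad x^{-1}y^2x^2y$ & $(x^2y)^2,\quad (xy^2)^2$\\ \hline
\end{tabular}
\medskip
\caption{The 11 words of $\mathcal W_1$ and the 6 words of $\mathcal W_2$}\label{words}
\end{table}

\begin{proposition}\label{B}
The algebra $\cB$ is generated by the $28$ functions $\re\tr(w)$, $w\in\mathcal W_1\cup\mathcal W_2$, and $\im\tr(w)$, $w\in\mathcal W_1$. It is also generated by the traces $\tr(x^ay^bx^cy^e)$ with $a,b,c,e\in\mathbb Z$. In particular, it is stable under $\iota$ and under $x\mapsto x^{-1}$.
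\end{proposition}

\begin{proof}
Let $\cB'$ be generated by the 28 functions. Let $\cB_0\subset\cB$ be generated by all $\tr(x^ay^b)$ and by $\tr(v^2)$ for $v=xy,x^2y,xy^2$. Both algebras are $\iota$-stable, the second by \eqref{sq}.

We first check that $\cB_0\subset\cB'$. By \eqref{sq}, $\cB'$ contains $\tr(v^2)$ for $v=x,y,xy,x^2y,xy^2$. It contains $\tr(x^ky)$ and $\tr(xy^k)$ for $-1\leq k\leq2$, hence for all $k$, and it contains their images under $\iota$. Applying \eqref{ch} twice gives $\tr(x^2y^2)-\tr(x^{-2}y^{-2})\in\cB'$. The sum of these two traces is also in $\cB'$. So $\tr(x^2y^2)\in\cB'$, and \eqref{ch} gives all $\tr(x^ay^b)$.

The algebra $\cB_0$ contains the first 19 generators of Theorem \ref{dj}, hence all invariants of degree at most 2 in one matrix. Applying $\iota$, we find that for all integers $a,b$ and for $e=\pm1$,
\begin{equation}\label{star}
\tr(x^ey^ax^ey^b),\ \tr(x^ay^ex^by^e)\in\cB_0.
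\end{equation}

Next we show that $\cB'$ contains the traces in Table \ref{djtable}, working from the top. Linearize the Cayley--Hamilton identity for $y$ in the direction $x$, multiply by $x^2$, and take the trace. This expresses
$$2\tr(x^3y^3)+\tr(x^2y^2xy)+\tr(y^2x^2yx)$$
through traces of smaller bidegree. So both generators of bidegree $(3,3)$ lie in $\cB'$.

As in \cite[Lemma 3.5]{gl}, replacing $x^3$ by $x^{-1}$, or $y^3$ by $y^{-1}$, changes a generator only by a sign and a polynomial in generators of smaller bidegree. Hence the words $x^{-1}y^2xy$, $y^{-1}x^2yx$, $(x^{-1}y^{-1}xy)^{\pm1}$ and $x^{-1}y^2x^2y$ account for the bidegrees $(4,3)$, $(3,4)$, $(4,4)$ and $(5,3)$.

For $(3,5)$, consider $\tr(y^{-1}x^ky^{-2}x)$. For $k=-2,-1$ the inverse of the word is in $\mathcal W_1$, and for $k=0,1$ the trace is in $\cB_0$. So it lies in $\cB'$ for $k=2$. Now $\tr(y^{-1}x^2y^kx)\in\cB'$ for $k=-2,-1,0,1$, and therefore for $k=2$, as required.

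For $(4,5)$ we use an identity from the proof of \cite[Theorem 4.2]{gl}. Take $v=y^2x$ and $w=xyx$ in \eqref{ch}. Then $\tr(v^2w)$ is the required generator. For $k=1,0,-1,-2$, the trace $\tr(v^kw)$ is that of
$$y^2x^2yx,\qquad x^2y,\qquad xy^{-1},\qquad (x^{-1}y^2xy)^{-1},$$
respectively, and these lie in $\cB'$. Exchanging $x$ and $y$ handles $(5,4)$.

For $(5,5)$, start from $(y^2x^2yx)^{-1}=x^{-1}y^{-1}x^{-2}y^{-2}$. By \eqref{ch}, its trace is $\tr(x^{-1}y^{-1}x^2y^2)$ plus a $\cB_0$-linear combination of the traces $\tr(x^{-1}y^{-1}x^ay^b)$ with $-1\leq a,b\leq2$ and $(a,b)\neq(2,2)$. Those with $a=-1$ or $b=-1$ lie in $\cB_0$ by \eqref{star}. Writing inverses as adjugates, the others have bidegree smaller than $(5,5)$. This proves $\cB\subset\cB'$.

Finally, \eqref{ch} reduces any $\tr(x^ay^bx^cy^e)$ to the case of exponents in $\{-1,0,1,2\}$. If $a=c=-1$ or $b=e=-1$, the trace is in $\cB_0$. Otherwise it has bidegree at most $(5,5)$. So all these traces lie in $\cB$. They include the traces of the words in Table \ref{words} and of their inverses, so $\cB'\subset\cB$.
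\end{proof}

Let $\delta$ be the derivation of $\cC$ given by $x\mapsto0$, $y\mapsto y^2$.

\begin{lemma}\label{delta}
We have $\delta(\cD)\subset\cD$.
\end{lemma}

\begin{proof}
As $\delta$ has bidegree $(0,1)$, only the three generators of degree 5 in $y$ need checking. Two of them have the form $\tr(y^3Py^2Q)$, where $P,Q$ are powers of $x$ of total degree at most 5. Here
$$\delta\tr(y^3Py^2Q)=3\tr(y^4Py^2Q)+2\tr(y^3Py^3Q).$$
By Cayley--Hamilton, the first trace on the right is in $\cD$, and the second is congruent modulo $\cD$ to $\tr(\adj(y)P\adj(y)Q)$. When $\det y=0$, the matrix $\adj(y)$ has rank at most one. Therefore
$$\tr(\adj(y)P\adj(y)Q)-\tr(\adj(y)P)\tr(\adj(y)Q)$$
is $\det y$ times an invariant of degree 2 in $y$. So the second trace is in $\cD$ as well.

The third generator $\gamma$ has bidegree $(4,5)$, so $\delta\gamma\in c\tr(x)V+\cD$ for some constant $c$. Let $\partial$ be the derivation $x\mapsto I$, $y\mapsto0$. It commutes with $\delta$, preserves $\cD$, and sends $V$ into $\cD$. Hence $\delta\partial\gamma\in4cV+\cD$. But $\partial\gamma$ has bidegree $(3,5)$, so $\delta\partial\gamma\in\cD$ by the cases already treated. Thus $c=0$.
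\end{proof}

Put
$$\omega(a,b,c)=\tr(x^ayx^byx^cy)-\tr(x^cyx^byx^ay),\qquad \Omega=\Omega(x,y)=\omega(3,2,1).$$
Note that $\omega$ is alternating in $a,b,c$.

\begin{lemma}\label{omega}
We have $\Omega-2U\in\cD$. There is a homogeneous quadratic invariant $g(y)$, with $g(I)=1$, such that
$$\det(y)^2\,\Omega(x,y^{-1})+g\,\Omega\in\cD\qquad\text{and}\qquad (g^2-\det y)\,\Omega\in\cD.$$
\end{lemma}

\begin{proof}
Let $P=\alpha x+\beta x^2+\gamma x^3$. By Newton's identities, $\tr((Py)^3)$ equals $3\tr(\adj(y)\adj(P))$ plus a polynomial in $\tr(Py)$ and $\tr((Py)^2)$. The first term is a combination of the $\tr(x^ay^b)$, $0\leq a,b\leq3$, with coefficients in $\cD$. So $\tr((Py)^3)\in\cD$. Its coefficient of $\alpha\beta\gamma$ is $3(2U-\Omega)$, which proves the first claim.

The invariant $\Omega$ vanishes when $y$ has rank at most one. So $\Omega(x,\adj y)$ is divisible by $\det y$. The quotient is $\det(y)^2\Omega(x,y^{-1})$, and has bidegree $(6,5)$. By Theorem \ref{dj},
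\begin{equation}\label{inv}
\det(y)^2\,\Omega(x,y^{-1})\in-g(y)\,\Omega+\cD
\end{equation}
for some linear combination $g$ of $\tr(y^2)$ and $\tr(y)^2$.

If $x=\mathrm{diag}(\lambda_1,\dots,\lambda_4)$, then
$$\Omega=\sum_{i,j,k}(\lambda_i^3\lambda_j^2\lambda_k-\lambda_i\lambda_j^2\lambda_k^3)\,y_{ij}y_{jk}y_{ki}.$$
After averaging over cyclic permutations the coefficient is alternating, so only distinct $i,j,k$ contribute. Hence $\Omega$ is unchanged when a scalar matrix is added to $y$.

Let $\ep$ be a formal variable, and write $\equiv$ for congruence modulo $\cD[[\ep]]$. Put
$$\Delta=\det(I-\ep y),\qquad y_\ep=y(I-\ep y)^{-1},\qquad h=g(I-\ep y).$$
Since $\dd y_\ep/\dd\ep=y_\ep^2$, we have $\Omega(x,y_\ep)=e^{\ep\delta}\Omega$. The substitution $y\mapsto I-\ep y$ maps $\cD$ into $\cD[\ep]$. Make this substitution in \eqref{inv}, use $(I-\ep y)^{-1}=I+\ep y_\ep$, and divide by $\ep^3$. The result is
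\begin{equation}\label{flow}
\Delta^2e^{\ep\delta}\Omega\equiv h\,\Omega.
\end{equation}
Here $h=g(I)(1-\frac12\ep\tr(y))+\ep^2g(y)$. As $\Omega\notin\cD$, the constant term of \eqref{flow} gives $g(I)=1$. The linear term then gives $\delta\Omega\equiv\frac32\tr(y)\Omega$.

By Lemma \ref{delta} we may apply $e^{\ep\delta}$ to this last congruence. With primes denoting derivatives in $\ep$, we have $\tr(y_\ep)=-\Delta'/\Delta$, so we obtain $(\Delta^{3/2}e^{\ep\delta}\Omega)'\equiv0$. Thus $e^{\ep\delta}\Omega\equiv\Delta^{-3/2}\Omega$, and \eqref{flow} becomes $(\Delta^{1/2}-h)\Omega\equiv0$. Multiplying by $\Delta^{1/2}+h$ gives $(\Delta-h^2)\Omega\equiv0$. The coefficient of $\ep^4$ is the last claim.
\end{proof}

We return to $R$, and set
$$w_1=x^{-1}yx^2yxy,\qquad w_2=y^{-1}xy^2xyx,\qquad u_j=\tr(w_j).$$
Put $g_1=g(y)$ and $g_2=g(x)$. These lie in $\cB$ and equal 1 at the trivial pair.

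\begin{proposition}\label{u}
We have $R=\cB[u_1,u_2]$. For $j=1,2$, both $\iota u_j-g_ju_j$ and $g_j^2u_j-u_j$ lie in $\cB$.
\end{proposition}

\begin{proof}
Now let $\equiv$ denote congruence modulo the subspace $\cB$. Cayley--Hamilton gives $u_1\equiv-U\equiv-\Omega/2$ and $u_2\equiv-V$, so $R=\cB[u_1,u_2]$. By symmetry we may take $j=1$. Lemma \ref{omega} gives $g_1^2\Omega\equiv\Omega$ and $\Omega(x,y^{-1})\equiv-g_1\Omega$.

By Proposition \ref{B}, $\omega(a,b,0)\in\cB$ for all $a,b$. Since $\omega$ is alternating, applying Cayley--Hamilton to one argument at a time gives
$$\omega(3,2,1)\equiv-\omega(-1,2,1)\equiv\omega(-1,-2,1)\equiv-\omega(-1,-2,-3).$$
That is, $\Omega(x^{-1},y)\equiv\Omega$. Transposing both matrices changes the sign of $\Omega$, and $\cB$ is stable under $x\mapsto x^{-1}$. Therefore
\[\iota\Omega=-\Omega(x^{-1},y^{-1})\equiv g_1\Omega(x^{-1},y)\equiv g_1\Omega.\qedhere\]
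\end{proof}

\section{Trace coordinates on the \texorpdfstring{$\SU(3,1)$}{SU(3,1)} character variety}

The two theorems of this section hold, with the same proofs, for $\SU(4)$ and $\SU(2,2)$.

\begin{theorem}\label{main}
The ring of real polynomial invariants of pairs in $\SU(3,1)$ is generated by the following $30$ functions:
\begin{enumerate}
\item $\re\tr(w)$ and $\im\tr(w)$ for the $11$ words $w\in\mathcal W_1$;
\item $\re\tr(w)$ for the $6$ words $w\in\mathcal W_2$;
\item $\re\tr(w)+\im\tr(w)$ for $w=x^{-1}yx^2yxy$ and $w=y^{-1}xy^2xyx$.
\end{enumerate}
In particular, the traces of these $19$ words determine every polystable pair.
\end{theorem}

\begin{proof}
The first 28 functions generate $\cB$ over $\C$. Let $s_j=\re u_j+\im u_j$, so that $(1+i)s_j=u_j+i\,\iota u_j$. By Proposition \ref{u},
$$(1-ig_j)(1+i)s_j\equiv(1+g_j^2)u_j\equiv2u_j\pmod{\cB}.$$
Hence $\cB[s_1,s_2]=\cB[u_1,u_2]=R$.
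\end{proof}

\begin{remark}
The 19 traces are those of \cite[Theorem 4.2]{gl} with $\tr(x^2y^2xy)$, $\tr(x^{-1}y^{-1}x^2y^2)$ and $\tr(y^{-1}x^2y^2x)$ removed. So the list of 39 real coordinates in \cite{gl} can be shortened.
\end{remark}

For the lower bounds we use the cotangent space at the trivial character, as in \cite[Proposition 3.3]{gl}, and keep track of the action of $\iota$ on it.

\begin{theorem}\label{optimal}
Suppose that, near $(I,I)\in\SU(3,1)^2$, every trace is a smooth function of $m$ smooth real invariants. Then $m\geq30$. If these invariants are the real and imaginary parts of the traces of $k$ words, then $k\geq19$.
\end{theorem}

\begin{proof}
Let $\cA$ be the graded ring of invariants of two traceless matrices. Since $\cC$ is the polynomial ring $\cA[\tr(x),\tr(y)]$, Theorem \ref{dj} shows that $T^*=\cA_+/\cA_+^2$ has dimension 30.

For a smooth invariant $\varphi$, the homogeneous terms of the Taylor series of $\varphi(\exp\xi,\exp\eta)$ lie in $\cA$. Let $\Lambda\varphi\in T^*$ be the sum of the classes of the nonconstant terms; only finitely many classes are nonzero. If $\varphi$ is a smooth function of $\varphi_1,\dots,\varphi_m$, then $\Lambda\varphi$ is a linear combination of the $\Lambda\varphi_j$, by Taylor's formula. For homogeneous $a\in\cA_+$, the element $a(x-\frac14\tr(x)I,\,y-\frac14\tr(y)I)$ of $R$ has Taylor series $a$ plus higher terms. So $\Lambda(R)=T^*$, and $m\geq30$.

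Let $\iota$ act on $T^*$ through $(\xi,\eta)\mapsto(-\xi^T,-\eta^T)$. Then $\Lambda:R\to T^*$ is equivariant. The 28 generators of $\cB$, with $u_1,u_2$, map to a basis of $T^*$. Of the 28, the 17 real parts are fixed by $\iota$ and the 11 imaginary parts change sign. By Proposition \ref{u}, $\iota$ acts trivially on the two-dimensional quotient $T^*/\Lambda(\cB)$, because $g_j=1$ at $(I,I)$. So the fixed subspace of $T^*$ has dimension 19. In the second case of the theorem it is spanned by the $k$ vectors $\Lambda\re\tr(w)$.
\end{proof}

\section{Generic pairs in \texorpdfstring{$\SU(3,1)$}{SU(3,1)}}

For an invertible $4\times4$ matrix $y$ with inverse $z$, put $M_{ij}=y_{ij}z_{ji}$. These functions do not change when $y$ is multiplied on either side by an invertible diagonal matrix. For unitary $y$ they are the numbers $|y_{ij}|^2$, and recovering $y$ from them is the problem studied in \cite{amm}. We show that one more function removes the ambiguity for generic $y$.

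Let $E$ be the field of rational functions of a $4\times4$ matrix $y$ with all $y_{ii}=1$ that are invariant under diagonal conjugation. It has transcendence degree 9, and is generated by the $p_{ij}=y_{ij}y_{ji}$ and the $y_{ij}y_{jk}y_{ki}$. Write $D=\det y$, and write $\C(M)$ for the field generated by the $M_{ij}$.

\begin{lemma}\label{moduli}
The field $E$ is algebraic over $\C(M)$, and $E=\C(M,D)$.
\end{lemma}

\begin{proof}
Write $y=I+Y$. For $i\neq j$, the terms of lowest order in $M_{ij}$ and $M_{ij}-M_{ji}$ are
$$-Y_{ij}Y_{ji}\qquad\text{and}\qquad\sum_k(Y_{ij}Y_{jk}Y_{ki}-Y_{ji}Y_{ik}Y_{kj}).$$
Put $Y_{ij}=\exp(s_{ij}+\theta_{ij})$ for $i\ne j$, with $s$ symmetric and $\theta$ antisymmetric. At $s=\theta=0$ these polynomials have linear parts $-2s_{ij}$ and $2\sum_k(\theta_{ij}+\theta_{jk}+\theta_{ki})$. The latter equals $8\theta_{ij}$ on the three-dimensional space of $\theta$ with zero row sums. So nine of the lowest order terms are algebraically independent. This proves the first claim, and also shows that $M_{12}\neq M_{21}$.

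For $\{i,j,k,l\}=\{1,2,3,4\}$ put
$$C_{ijk}=y_{ij}y_{jk}y_{ki}+y_{ik}y_{kj}y_{ji},\qquad Q_{ij}=y_{ik}y_{kj}y_{jl}y_{li}+y_{il}y_{lj}y_{jk}y_{ki}.$$
The following identities hold, along with those obtained by permuting indices:
\begin{gather}
C_{123}=p_{12}+p_{13}+p_{23}+DM_{44}-1,\label{C}\\
\begin{split}
Q_{12}={}&p_{12}+p_{34}-p_{12}p_{34}+p_{13}p_{24}+p_{14}p_{23}\\
&+D(M_{11}+M_{12}+M_{21}+M_{22}-1)-1,
\end{split}\label{Q}\\
\det\begin{pmatrix}2p_{12}&C_{123}&C_{124}\\ C_{123}&2p_{13}p_{23}&Q_{12}\\ C_{124}&Q_{12}&2p_{14}p_{24}\end{pmatrix}=0.\label{gram}
\end{gather}
Indeed, $DM_{ij}$ is the sum of the terms of $\det y$ whose permutation sends $i$ to $j$. This gives \eqref{C}. It also shows that $D(M_{11}+M_{12}+M_{21}+M_{22}-1)$ is the sum of the terms preserving $\{1,2\}$ minus the sum of those sending it to $\{3,4\}$, which is \eqref{Q}. The matrix in \eqref{gram} is the Gram matrix of $(y_{12},y_{21})$, $(y_{13}y_{32},y_{23}y_{31})$ and $(y_{14}y_{42},y_{24}y_{41})$ for the form $a_1b_2+a_2b_1$ on $\C^2$.

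Let $F=\C(M,D)$, and put $p^*_{ij}=Dz_{ij}z_{ji}$ and $A_{ij}=DM_{ii}M_{jj}-1\in F$. Jacobi's formula for the minors of an inverse gives $A_{ij}=p^*_{ij}-p_{kl}$. So
$$p_{ij}(A_{ij}+p_{kl})=DM_{ij}M_{ji},\qquad p_{kl}(A_{kl}+p_{ij})=DM_{kl}M_{lk}.$$
Regard these as equations over $F$ for $(p_{ij},p_{kl})$. They express both unknowns linearly in terms of their product, which then satisfies a quadratic equation. The only other solution is
\begin{equation}\label{flip}
(-p^*_{ij}A_{kl}/A_{ij},\ -p^*_{kl}A_{ij}/A_{kl}).
\end{equation}

Let $\phi$ be an $F$-embedding of $E$ into its algebraic closure. We must show that $\phi$ is the identity. For each of the three splittings $ij|kl$, it either fixes $(p_{ij},p_{kl})$ or sends it to \eqref{flip}. Suppose it moves $m\geq1$ of these pairs, including, after relabelling, $(p_{12},p_{34})$.

Applying $\phi$ to \eqref{C}--\eqref{gram} gives identities between rational functions of $y$. Evaluate them at $y=I+cS$, where $S$ has entries 1 in the positions $12,23,34,41$ and 0 elsewhere. At this matrix all $p_{ij}$, all $C_{ijk}$, and $Q_{12}$ vanish, while all $p^*_{ij}$ and $A_{ij}$ equal $t=c^4/(1-c^4)$. So $\phi(p_{ij})$ takes the value $-t$ on moved pairs and $0$ on the others. Each triangle has one edge from each splitting, so $\phi(C_{ijk})$ takes the value $-mt$. Also $\phi(Q_{12})$ takes the value $-2t+O(t^2)$. Then \eqref{gram} reads
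$$(8-4m^2)t^3+O(t^4)=0,$$
which is impossible for an integer $m$.

Thus $\phi$ fixes all $p_{ij}$, $C_{ijk}$ and $Q_{ij}$. Let $a_{ijk}$ be the difference of the two terms of $C_{ijk}$. We have
$$a_{ijk}^2=C_{ijk}^2-4p_{ij}p_{ik}p_{jk},\qquad a_{ijk}a_{ijl}=C_{ijk}C_{ijl}-2p_{ij}Q_{ij}.$$
So $\phi$ multiplies all $a_{ijk}$ by the same sign. If the sign were $-1$, then $\phi$ would be induced by transposition, and would send $M_{12}$ to $M_{21}$. Hence $\phi$ is the identity.
\end{proof}

\begin{theorem}\label{eight}
The real and imaginary parts of the traces of the following $8$ words generate the field $K$.
\begin{center}
\begin{tabular}{|c|c|}
\hline
Word Length & Word\\ \hline
$1$ & $x,\quad y$\\ \hline
$2$ & $xy$\\ \hline
$4$ & $xyxy^{-1},\quad xyx^{-1}y^{-1}$\\ \hline
$5$ & $x^2yxy^{-1},\quad x^{-1}yx^2y^{-1}$\\ \hline
$6$ & $x^2yx^{-2}y^{-1}$\\ \hline
\end{tabular}
\end{center}
Consequently, outside a proper real algebraic subset of $\SU(3,1)^2$, a pair is conjugate in $\SU(3,1)$ to every pair with the same $8$ traces. No $7$ traces determine the pairs in any nonempty open set.
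\end{theorem}

\begin{proof}
Let $K'$ be generated by the traces of the 8 words and their inverses. Put $\tau_{i,j}=\tr(x^iyx^jy^{-1})$, $t_\pm=\tr(x^{\pm1})$ and $\sigma=\sigma(x)$. Since $\iota\tau_{i,j}=\tau_{-i,-j}$, the field $K'$ contains $t_\pm$, all four $\tau_{\pm1,\pm1}$, and $\tau_{2,1},\tau_{-2,-1},\tau_{-1,2},\tau_{1,-2}$. By \eqref{ch} it contains $\tau_{2,-1}+\sigma t_-$ and $\tau_{1,2}+\sigma t_+$. Applying \eqref{ch} to $\tau_{2,2}+\tau_{2,-2}$ and to $\tau_{2,2}+\tau_{-2,2}$ gives
$$\tau_{2,-2}-\tau_{-2,2}=t_+(\tau_{2,1}-\tau_{1,2})+t_-(\tau_{2,-1}-\tau_{-1,2})\in(t_+^2-t_-^2)\sigma+K'.$$
The left side is in $K'$, so $\sigma\in K'$. Then \eqref{ch} shows that all $\tau_{i,j}$ lie in $K'$.

Adjoin the eigenvalues $\lambda_1,\dots,\lambda_4$ of $x$, and put $\widetilde K=K(\lambda)$ and $L=K'(\lambda)$. Then $\widetilde K$ is the field of rational functions of $x=\mathrm{diag}(\lambda)\in G$ and $y\in G$ that are invariant under diagonal conjugation. It is Galois over $K$ with group $S_4$. As $[L:K']\leq24$, it suffices to prove $L=\widetilde K$.

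Since $\tau_{i,j}=\sum_{k,l}\lambda_k^i\lambda_l^jM_{kl}$, we have $\C(M)\subset L$. Put $a_i=y_{ii}$ and $b_i=z_{ii}=M_{ii}/a_i$. Apply Lemma \ref{moduli} to $\mathrm{diag}(a)^{-1}y$, whose determinant is $(a_1a_2a_3a_4)^{-1}$. It shows that $\widetilde K=\C(M,\lambda,a)$, and that $a_1a_2a_3a_4$ is algebraic over $\C(M)$. It remains to prove $a_i\in L$. The words $y$ and $xy$ provide four elements of $L$:
$$\Phi_1=\sum a_i,\quad\Phi_2=\sum\lambda_ia_i,\quad\Phi_3=\sum b_i,\quad\Phi_4=\sum b_i/\lambda_i.$$
We will recover the $a_i$ from the linear relation among their differentials.

The eight functions $a_i,b_i$ are algebraically independent on $G$. Indeed, a linear relation among their differentials and that of $\det y$ amounts to $yD_1y+D_2+cy=0$, with $D_1,D_2$ diagonal. When $y$ is a monomial matrix representing a 4-cycle, the three terms have disjoint supports, so the relation is trivial. It follows that any four of the five vectors
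$$(1),\quad(a_i),\quad(\lambda_ia_i),\quad(b_i/\lambda_i),\quad(b_i)$$
in $\widetilde K^4$ are independent. To see this, specialize to $a_i=\lambda_i$, $b_i=\lambda_i^4$; each minor becomes the Vandermonde determinant times an elementary symmetric function. So there are unique $c_1,\dots,c_4\in\widetilde K$, all nonzero, with
\begin{equation}\label{c}
c_1a_i+c_2\lambda_ia_i-c_3b_i-c_4b_i/\lambda_i=1\qquad(1\leq i\leq4).
\end{equation}
By uniqueness they are $S_4$-invariant. Put $q_i=c_2\lambda_ia_i-c_4b_i/\lambda_i$.

The space of differentials of $\widetilde K$ over $\C(M)$ has dimension $15-9=6$. It is spanned by $\xi_i=\dd a_i/a_i$ and $\eta_i=\dd\lambda_i/\lambda_i$, so $\sum\xi_i=\sum\eta_i=0$ are the only relations. Also $\dd b_i=-b_i\xi_i$. By the independence above, $\dd\Phi_1,\dots,\dd\Phi_4,\eta_1,\eta_2,\eta_3$ span this space. By \eqref{c}, their unique relation up to scale is
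$$\sum_{j=1}^4c_j\,\dd\Phi_j=\sum_{i=1}^3(q_i-q_4)\eta_i.$$
These seven differentials come from $L$. So $\widetilde K$ is algebraic over $L$, and its differentials are obtained from those of $L$ by extension of scalars. Some nonzero multiple of the relation therefore has coefficients in $L$. Summing \eqref{c} gives
$$c_1\Phi_1+c_2\Phi_2-c_3\Phi_3-c_4\Phi_4=4,$$
so the multiplier is itself in $L$. Hence all $c_j$ and $q_i-q_4$ lie in $L$. As $\sum q_i=c_2\Phi_2-c_4\Phi_4$, so does each $q_i$. Now
$$c_1a_i-c_3b_i=1-q_i,\qquad c_2\lambda_ia_i-c_4b_i/\lambda_i=q_i$$
is a linear system over $L$ for $(a_i,b_i)$. Its determinant $c_2c_3\lambda_i-c_1c_4/\lambda_i$ is nonzero, because $\lambda_i^2$ is not $S_4$-invariant. Thus $a_i\in L$, and $K'=K$.

Write the generators of $R$ as rational functions of the 16 real and imaginary parts. A pair at which no denominator vanishes has its character determined by the 8 traces. If the pair is also irreducible, this determines its $\SU(3,1)$-conjugacy class.

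Finally, 7 traces define a smooth map from the 30-dimensional manifold $\SU(3,1)^2$ to $\R^{14}$. On any nonempty open set it has a fibre of dimension at least 16, whereas irreducible pairs with a given character form a set of dimension 15.
\end{proof}

No choice of 8 words removes the genericity assumption.

\begin{proposition}\label{nine}
At least $9$ traces are needed to determine all irreducible pairs in $\SU(3,1)$.
\end{proposition}

\begin{proof}
Use the form $\mathrm{diag}(1,1,1,-1)$, and choose a pair $(A,B)$ in $\mathrm{SO}(3,1)$ that is irreducible over $\C$. The $(-1)$-eigenspace $\mathfrak p$ of complex conjugation on $\mathfrak{su}(3,1)$ has dimension 9. The tangent space to the conjugacy class of $(A,B)$, translated to the identity, meets $\mathfrak p^2$ in dimension 9. Let $N$ be a complement to this intersection in $\mathfrak p^2$.

For $\xi\in N$ put $\rho_\xi=(e^{\xi_1}A,e^{\xi_2}B)$. For small $\xi$ these pairs are irreducible and have distinct characters, since $N\to\fX$ is an immersion at 0. Also $\rho_{-\xi}=\overline{\rho_\xi}$. The imaginary parts of any 8 traces therefore define an odd map from a small sphere $S^8\subset N$ to $\R^8$. By the Borsuk--Ulam theorem it vanishes at some $\xi$. Then the 8 traces agree at $\rho_\xi$ and $\rho_{-\xi}$.
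\end{proof}

\section{Generic tuples in \texorpdfstring{$\SU(p,q)$}{SU(p,q)}}\label{tuples}

Now let $n=p+q\geq3$ and $r\geq2$ be arbitrary. The lower bound comes from the compact real form.

\begin{lemma}\label{compact}
No $d$ elements of $R_\R$ generate $K$.
\end{lemma}

\begin{proof}
Such elements would define a birational morphism $f:\fX\to\C^d$ that is real on $\SU(n)^r$. By Zariski's main theorem, $f$ is a local isomorphism at every point that is isolated in its fibre. The other points form a proper closed subset whose image has dimension at most $d-2$. The reducible characters have codimension $2(n-1)(r-1)-1\geq3$. So there is a subvariety $\Sigma\subset\C^d$, of codimension at least 2, outside which all fibres consist of irreducible characters at which $f$ is a local isomorphism.

The induced map $\SU(n)^r\to\R^d$ is then a submersion over $\R^d\setminus\Sigma$. Its image is compact, and by Zariski density is not contained in $\Sigma$. So it meets $\R^d\setminus\Sigma$ in a nonempty bounded set that is both open and closed. This is impossible, since $\R^d\setminus\Sigma$ is connected and unbounded.
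\end{proof}

For the upper bound we may take $\Qb$ as the ground field, since $\fX$ and the traces are defined over it. So from now on $K=\Qb(\fX)$. Call a complex point \emph{very general} if it lies on no proper subvariety defined over $\Qb$. Very general characters correspond to $\Qb$-embeddings of $K$ in $\C$. Fix a very general $\rho\in G^r$, and use it to regard $K$ as a subfield of $\C$.

Let $H$ be either $F_r$ or
$$H_0=\langle x_1,\ x_2x_1x_2^{-1},\ x_3,\dots,x_r\rangle,$$
and let $K_H$ be the field generated by the traces of its elements. In both cases $\rho(H)$ is Zariski dense in $G$. Indeed, its closure contains a maximal torus, namely the closure of $\langle\rho(x_1)\rangle$, and a general conjugate of this torus. The Lie algebra of the conjugate has a nonzero component in every root space of the first torus, so the closure is $G$. The field $K_{H_0}$ has transcendence degree $d-(n-1)$, since the only condition on a general restriction to $H_0$ is that its first two generators have the same characteristic polynomial.

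\begin{lemma}\label{two}
Let $\Qb\subset K_0\subset K_H$, and suppose $K_H$ has transcendence degree at least $2$ over the field $K_0$. Then $\tr(h)$ and $\tr(h^{-1})$ are algebraically independent over $K_0$ for some $h\in H$.
\end{lemma}

\begin{proof}
Choose derivations $\partial_1,\partial_2$ of $\C$ over $K_0$ whose restrictions to $K_H$ are linearly independent over $\C$. The maps $c_j(h)=(\partial_j\rho(h))\rho(h)^{-1}$ are cocycles, and
$$\partial_j\tr(h)=\tr(c_j(h)\rho(h)),\qquad\partial_j\tr(h^{-1})=-\tr(c_j(h)\rho(h)^{-1}).$$
Let $P$ be the Zariski closure of the image of $(c_1,c_2,\rho)$ in $(\mathfrak{sl}_n\oplus\mathfrak{sl}_n)\rtimes G$. It maps onto $G$, and the kernel is a $G$-submodule of $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$.

If this submodule is proper, then by Schur's lemma it is killed by a nonzero linear combination of the two projections. The same combination of $c_1,c_2$ then comes from a regular cocycle on $G$, and is a coboundary because $G$ is reductive. So that combination of $\partial_1,\partial_2$ kills $K_H$, a contradiction. Hence $P$ is the whole group.

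Since $n\geq3$, the matrices $I,A,A^{-1}$ are independent for general $A\in G$. So $\tr(c_1A)\tr(c_2A^{-1})-\tr(c_2A)\tr(c_1A^{-1})$ is a nonzero function on $P$. Any $h$ at which it does not vanish has the required property.
\end{proof}

We also use the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{katz} in the following form. Let $\rho_1,\dots,\rho_m:H\to G$ have Zariski dense images. Suppose that, for $j\neq l$, neither $\rho_l$ nor its dual is isomorphic to $\chi\otimes\rho_j$ for a homomorphism $\chi:H\to\C^*$. Then $(\rho_1,\dots,\rho_m)$ has Zariski dense image in $G^m$.

\begin{theorem}\label{general}
Let $n=p+q\geq3$, $r\geq2$ and $d=(n^2-1)(r-1)$. The least number of words whose traces have real and imaginary parts generating the field of rational invariants of $\SU(p,q)^r$ is $\lfloor d/2\rfloor+1$. In particular, that many traces determine a generic tuple.
\end{theorem}

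\begin{proof}
The lower bound follows from Lemma \ref{compact}. For the upper bound, take $H=F_r$ if $d$ is even and $H=H_0$ if $d$ is odd. In the second case $n$ is even. So in both cases $K_H$ has even transcendence degree.

Start with those $x_i$ that lie in $H$. Their traces and the traces of their inverses are algebraically independent. Apply Lemma \ref{two} repeatedly, first in $H$ and then in $F_r$. We obtain $k=\lfloor d/2\rfloor$ words whose traces, with those of their inverses, generate a field $K_0$ of transcendence degree $2k$ over which every element of $K_H$ is algebraic. Let $\Gamma$ be the fibre through $[\rho]$ of the resulting map $\fX\to\C^{2k}$. It has dimension $d-2k\in\{0,1\}$. Its very general points correspond to the $K_0$-embeddings of $K$ in $\C$; there are infinitely many if $\dim\Gamma=1$.

These points restrict to only finitely many characters of $H$. Represent them by pairwise nonconjugate $\rho_1,\dots,\rho_m$, each with Zariski dense image. Every listed generator of $H$ has the same nonzero trace under all $\rho_j$. So $\rho_l\cong\chi\otimes\rho_j$ forces $\chi=1$ and $j=l$. An isomorphism $\rho_l^*\cong\chi\otimes\rho_j$ would give $\tr(x_1^{-1})^n=\tr(x_1)^n$, which is false. By the criterion above, $H$ has Zariski dense image in $G^m$.

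Let $Y_j$ be the variety of representations of $F_r$ that restrict to $\rho_j$ and have character in $\Gamma$. We identify such a representation with its value $y$ on $x_2$. By Schur's lemma, $Y=\bigsqcup Y_j$ injects into $\Gamma$, and its image contains every very general point. For $A=(A_1,\dots,A_m)\in G^m$ define $\psi_A:Y\to\C^2$ by
$$\psi_A(y)=\bigl(\tr(A_jy),\ \tr((A_jy)^{-1})\bigr),\qquad y\in Y_j.$$

We claim that, for distinct points $y\in Y_j$ and $y'\in Y_l$, the condition $\psi_A(y)=\psi_A(y')$ has codimension at least 2 in $G^m$. Fix all entries of $A$ except $A_j$. The condition becomes $f_1(A_j)=f_2(A_j^{-1})=0$, where $f_1,f_2$ are nonconstant affine functions of a matrix. The ring $\C[G]$ is factorial. Its associated graded ring for the degree filtration is the domain $\C[\mathfrak{gl}_n]/(\det)$, so $f_1(A_j)$ is irreducible. By inversion, so is $f_2(A_j^{-1})$. They are not proportional, because for $n\geq3$ their nonconstant parts transform by different characters of the centre. The units of $\C[G]$ are constants, so the claim follows.

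Hence the triples $(y,y',A)$ with $y\neq y'$ and $\psi_A(y)=\psi_A(y')$ form a variety of dimension at most $\dim G^m+2\dim\Gamma-2$. For $A$ in a dense open set, there are therefore no such pairs $(y,y')$ if $\dim\Gamma=0$, and finitely many if $\dim\Gamma=1$. Choose $h\in H$ with $(\rho_1(h),\dots,\rho_m(h))$ in this open set, and put $w=hx_2$. Then $\tr(w)$ and $\tr(w^{-1})$ distinguish some very general point of $\Gamma$ from all other very general points of $\Gamma$.

If $K_0(\tr(w),\tr(w^{-1}))$ were a proper subfield of $K$, every embedding of $K$ in $\C$ would agree on it with some other embedding. So this field is $K$, and $k+1$ words suffice.
\end{proof}

\begin{remark}
For pairs in $\SU(2,1)$ the theorem gives 5, the number of traces used in \cite{will}. For pairs in $\SU(3,1)$ and $\SU(4,1)$ it gives 8 and 13.
\end{remark}

\end{document}
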